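\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimizing high eigenvalues of convex sets]{Minimizing high eigenvalues of convex sets\\ in constant curvature}
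\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convex sets of given area that minimize the $n$-th Dirichlet eigenvalue, in the limit $n\to\infty$. In the hyperbolic plane we prove that they converge to a disc. No smoothness or boundedness is assumed and the spectrum is not averaged. On the sphere the corresponding statement is false. In the Euclidean plane we prove that the minimizers stay bounded, and that they converge to a disc if Ivrii's conjecture holds for smooth planar domains. The proofs rest on a one-sided two-term Weyl law that is uniform over convex sets, and on a proof that periodic billiard trajectories have measure zero in every convex body in the hyperbolic plane.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\M$ be the simply connected surface of constant curvature $\kappa\in\{-1,0,1\}$. For a convex body $K\subset\M$ let $\lambda_1(K)\leq\lambda_2(K)\leq\ldots$ be the eigenvalues of the Dirichlet Laplacian in its interior. We write $|K|$ for the area, $\Per(K)$ for the perimeter, and $B$ for a geodesic disc of a fixed area $A>0$. This paper is about the problem
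\begin{equation}\label{eq:problem}
  \lambda_n^*=\inf\{\lambda_n(K): K\subset \M \text{ a convex body},\ |K|=A\}.
\end{equation}
Do the sets that attain or nearly attain this infimum approach $B$ as $n\to\infty$?

\subsection{Minimizing eigenvalues and counting them}
Let $N(K,\lambda)=\#\{n:\lambda_n(K)\leq\lambda\}$. To make $\lambda_n$ small is to make the deficit
\[
  \cD(K,\lambda)=\frac{|K|}{4\pi}\lambda-N(K,\lambda)
\]
small. Suppose that $K$ is fixed and smooth and that its periodic billiard trajectories have measure zero. Ivrii's theorem~\cite{Ivrii, SV} then says that $\cD(K,\lambda)=\frac{1}{4\pi}\Per(K)\sqrt\lambda+o(\sqrt\lambda)$. For $\kappa\leq 0$ it applies to the disc and gives
\begin{equation}\label{eq:disc}
  \lambda_n(B)=\frac{4\pi n}{A}+\frac{\Per(B)}{A^{3/2}}\sqrt{4\pi n}+o(\sqrt n).
\end{equation}
By the isoperimetric inequality one therefore expects the disc to be asymptotically optimal.

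Antunes and Freitas~\cite{AF} confirmed the analogous expectation among rectangles, and Gittins and Larson~\cite{GL} did so among cuboids of any dimension. Under a constraint on the perimeter or the diameter the leading term of Weyl's law already selects the limit, and convergence is known in large classes of sets~\cite{BF, vdB}. Under an area constraint the second term has to decide. To our knowledge, convergence of the minimizers of $\lambda_n$ has then been proved only within finite-dimensional families.

\subsection{Riesz means and periodic trajectories}
More is known when the spectrum is averaged. Frank and Larson~\cite{FL, FL2}, extending~\cite{LarsonJST}, proved that planar convex sets maximizing the Riesz mean $\sum_n(\lambda-\lambda_n)_+^\gamma$ converge to a disc for every $\gamma>0$. For $\gamma=0$, which is problem~\eqref{eq:problem}, they show that the inradius of an optimizer is much larger than the wavelength. The limit shape is left open.

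The case $\gamma=0$ is different in nature. For anisotropic harmonic oscillators, Larson~\cite{Larson} found oscillating terms in the asymptotics that compete with the term selecting the optimizer, and proved convergence for Riesz means of high enough order. For the related counting problem in triangles there are infinitely many limit shapes~\cite{MS}. Such oscillations come from families of periodic trajectories of positive measure. In a billiard, a family of this kind produces clusters of order $\sqrt\lambda$ eigenvalues~\cite{SV}, which is the size of the perimeter term. One must therefore exclude it in the unknown limit shape, about which nothing is given except convexity.

\emph{Ivrii's conjecture} states that periodic trajectories have measure zero in every bounded Euclidean domain with $C^\infty$ boundary. It has been proved for convex analytic domains (see~\cite{SV}) and, in the plane, for periods three~\cite{Rychlik} and four~\cite{GK}. Period three in constant curvature is treated in~\cite{BKNZ}, and recent work on period five is in~\cite{Gonzalez}.

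\subsection{Main results and a conjecture}
For $\kappa\leq0$ we call a sequence of convex bodies $K_n$ of area $A$ \emph{competitive} if
\[
  \lambda_n(K_n)\leq\lambda_n(B)+o(\sqrt n).
\]
Minimizers of~\eqref{eq:problem} are competitive, and so are minimizers up to an error $o(\sqrt n)$. Convergence of sets is always in the Hausdorff distance.

\begin{theorem}\label{thm:hyperbolic}
Let $\kappa=-1$ and $A>0$. Every competitive sequence converges, up to isometries, to the disc $B$. Moreover,
\[
  \lambda_n^*=\frac{4\pi n}{A}+\frac{\sqrt{4\pi(4\pi+A)\,n}}{A}+o(\sqrt n)\quad\text{as } n\to\infty.
\]
\end{theorem}

By scaling the same conclusion holds for any negative constant curvature, however small. In the Euclidean plane we fall short of an unconditional answer.

\begin{theorem}\label{thm:euclid}
Let $\kappa=0$ and $A>0$. Every competitive sequence has bounded diameters. If Ivrii's conjecture holds for smooth planar domains, then every competitive sequence converges, up to isometries, to $B$, and $\lambda_n^*=\lambda_n(B)+o(\sqrt n)$.
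\end{theorem}

On the sphere the clusters exist, and they can beat the isoperimetric inequality.

\begin{theorem}\label{thm:sphere}
Let $\kappa=1$ and $A=\pi$, and let $\Lambda$ be the lune of angle $\pi/2$. If convex bodies $K_l$ of area $\pi$ converge to $B$ and $n=\lfloor l^2/4\rfloor$, then $\lambda_n(K_l)>\lambda_n(\Lambda)$ for all large $l$. In particular, minimizers of~\eqref{eq:problem} do not converge to $B$.
\end{theorem}

We expect the flat case to behave like the hyperbolic one.

\begin{conjecture}
The conclusions of Theorem~\ref{thm:euclid} hold unconditionally.
\end{conjecture}

\subsection{Idea of proof}
By Crofton's formula~\cite{Santalo} the invariant measure of the set of unoriented geodesics meeting $K$ is $\Per(K)$. The billiard map of a convex body is defined almost everywhere and preserves this measure. Let $\Per^*(K)$ be the measure of those geodesics whose chord in $K$ is \emph{not} part of a periodic trajectory. The theorems above follow from two results, one spectral and one dynamical.

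\begin{theorem}\label{thm:asymptotics}
Let $K_j$ be convex bodies with $|K_j|\to A$, and let $\lambda_j\to\infty$. If $\kappa=1$, assume that each $\lambda_j$ has the form $l(l+1)$ with $l\in\mathbb N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $K_j\to K$, with $K$ in an open hemisphere when $\kappa=1$, then
\[
  \liminf_{j\to\infty}\frac{\cD(K_j,\lambda_j)}{\sqrt{\lambda_j}}\geq\frac{\Per^*(K)}{4\pi}.
\]
\item If $\kappa\leq0$ and $\diam K_j\to\infty$, then $\cD(K_j,\lambda_j)/\sqrt{\lambda_j}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:billiards}
Let $K\subset\M$ be any convex body.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa=-1$, then $\Per^*(K)=\Per(K)$.
\item If $\kappa=0$ and $\Per^*(K)<\Per(K)$, then some bounded planar domain with $C^\infty$ boundary has a non-empty open set of periodic trajectories.
\end{enumerate}
\end{theorem}

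To prove Theorem~\ref{thm:asymptotics} we bound $2\pi\cD$ from below by the sum of the eigenphases of a unitary operator, the holonomy of a connection around $\partial K$. This operator quantizes a return map of the billiard, and its eigenphases equidistribute on the non-periodic chords. The curvature of $\partial K$ enters only as a finite measure, so no smoothness is needed.

Counting eigenvalues by eigenphases is in the spirit of Bogomolny's transfer operator~\cite{Bogomolny} and of inside--outside duality~\cite{EP}. For $\kappa=0$ the bound $\cD\geq0$ is P\'olya's inequality, which Tang and Wang~\cite{TW} recently proved for all simply connected planar domains. We do not use their theorem, since what we need is the remainder term.

To prove Theorem~\ref{thm:billiards} we show that a periodic family of positive measure improves the regularity of the mirrors until they solve algebraic differential equations. We then follow the family through its Zariski closure to a complex line tangent to the absolute conic. On such a line all distances vanish, although the length of the trajectory is a positive constant.

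Regularity of measurable solutions of functional equations is a classical theme~\cite{Jarai}. For smooth tables, the reduction to analytic mirrors is due to Glutsyuk and Kudryashov~\cite{GK}. The use of complex billiards and isotropic lines in this problem is due to Glutsyuk~\cite{Glutsyuk}.

\subsection{Higher dimensions}
Lemmas~\ref{lem:bound} and~\ref{lem:regularity} use that the dimension is two, and we make no claim beyond that case.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} constructs the holonomy and proves the bound for the counting function. Theorems~\ref{thm:hyperbolic}--\ref{thm:sphere} are deduced in Section~\ref{sec:main}. Sections~\ref{sec:asymptotics} and~\ref{sec:billiards} contain the proofs of Theorems~\ref{thm:asymptotics} and~\ref{thm:billiards}.

\section{Preliminaries}\label{sec:prelim}

Fix $\lambda=k^2>1$, with $\lambda=l(l+1)$ if $\kappa=1$. Inner products are antilinear in the first variable.

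\subsection{A representation and a connection}
Fix a point $o\in\M$ and an oriented orthonormal frame at $o$, and identify orientation-preserving isometries with such frames. We use a unitary representation $\pi$ of the isometries on a space $\cH$. In it, the translations along the two axes and the rotations about $o$ are $e^{-isC}$, $e^{-is\Sigma}$ and $e^{-isM}$. There is an orthonormal basis $(e_m)$ such that, with $S=C+i\Sigma$,
\[
  Me_m=me_m,\qquad Se_m=a_me_{m+1},\qquad a_m=\sqrt{\lambda-\kappa m(m+1)}.
\]
In particular $[M,S]=S$ and $[S,S^*]=2\kappa M$.

For $\kappa=1$, $\cH$ is the space of spherical harmonics of degree $l$. For $\kappa\leq0$, $\cH=L^2(\mathbb S^1)$ and
\begin{equation}\label{eq:model}
  \pi(g)\psi(b)=\Phi_{go}(b)\,\psi(g^{-1}b),\qquad
  \Phi_x(b)=\begin{cases} e^{-ik\,x\cdot b}, &\kappa=0,\\
  \bigl(\tfrac{1-|x|^2}{|x-b|^2}\bigr)^{1/2-i\nu}, &\kappa=-1.\end{cases}
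\end{equation}
Here $b$ is a direction if $\kappa=0$ and a boundary point of the Poincar\'e disc if $\kappa=-1$, and $\nu^2=\lambda-1/4$. Writing $b$ also for the angle, we have $e_0=1$ and $M=-i\partial_b$, while $S$ equals $ke^{ib}$ and $e^{ib}(\nu+i(M+\frac12))$ respectively.

Let $Je_m=e_{-m}$. Since $a_m=a_{-1-m}$, $J$ commutes with $C$. In~\eqref{eq:model} it represents the reflection in the first axis.

Put $P=M/k$ and $Z=S/k$. Their classical counterparts are coordinates $(p,z)\in\R\times\C$, with $|z|^2+\kappa p^2=1$, on the space of oriented geodesics. The number $p$ is $\sinh d$, $d$ or $\sin d$, where $d$ is the distance to $o$, counted positive if $o$ lies on the left. The angle $\arg z$ is the direction of the geodesic. The invariant measure is $dp\,d(\arg z)$.

The closed span $E_x$ of $\{\pi(g)e_m:m\geq1\}$ depends only on $x=go$. Let $\Pi_x$ be the projection onto it. The commutators of $\Pi_o$ with $C$ and $\Sigma$ involve only $e_0$ and $e_1$, so $\Pi_x$ is smooth in norm. Hence $\nabla=\Pi\,d$ is a unitary connection on the bundle $E$.

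Take a local frame with coframe $\theta^1,\theta^2$ and connection form $\varpi$. In this frame
\[
  \nabla=d-i(C_+\theta^1+\Sigma_+\theta^2+M\varpi),
\]
where the subscript denotes compression to $m\geq1$. Without the compression the connection is flat. Since $[S_+,S_+^*]=2\kappa M-\lambda e_1e_1^*$, the curvature of $\nabla$ is
\begin{equation}\label{eq:curvature}
  \tfrac{i\lambda}{2}\,e_1e_1^*\;\theta^1\wedge\theta^2 .
\end{equation}
For a smooth convex body $K$, let $U$ be the parallel transport once counterclockwise around $\partial K$.

\subsection{A bound for the counting function}
Call a continuous function $q$ on the unit circle \emph{admissible} if $0\leq q(e^{i\theta})\leq\theta$ for $0\leq\theta<2\pi$.

\begin{lemma}\label{lem:winding}
Let $V(y)$, $y_0\leq y\leq y_1$, be a continuous family of Hilbert--Schmidt operators between two Hilbert spaces. Put $X=VV^*$, and let $W'=iXW$ with $W(y_0)=1$. Suppose that for every non-zero $g$ in an $N$-dimensional space of square integrable functions, $F(y)=\int_{y_0}^yVg$ satisfies
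\[
  F(y_1)=0,\qquad \im\int\ip{F}{F'}\,dy>\int\|g\|^2\,dy .
\]
Then $2\pi N+\Tr q(W(y_1))\leq\int\Tr X\,dy$ for every admissible $q$.
\end{lemma}

\begin{proof}
Compose $V$ with finite rank projections increasing to the identity. The hypothesis eventually persists and the corresponding operators $W(y_1)$ converge in norm. By Fatou's lemma we may thus assume that $V$ maps into a finite-dimensional space. We may also assume that the $X(y)$ have no common kernel.

Let $W_s$ be the value at $y_1$ of the solution with $sX$ in place of $X$. Its eigenvalues are $e^{i\theta_r(s)}$, with $\theta_r$ analytic and $\theta_r(0)=0$. Taking determinants gives $\sum_r\theta_r(1)=\int\Tr X$. Moreover $\theta_r'=\int\ip{G}{XG}\,dy>0$, where $G$ is the solution starting from a normalized eigenvector.

On the space $\{g:\int Vg=0\}$ the form $\im\int\ip F{F'}$ is compact and Hermitian, and it has at least $N$ eigenvalues $\mu>1$. An eigenfunction satisfies $\mu g=iV^*(F+c)$ for a unique constant vector $c$. Then $G=F+c$ solves $G'=i\mu^{-1}XG$ and $G(y_0)=G(y_1)$. So $1$ is an eigenvalue of $W_{1/\mu}$, with at least the multiplicity of $\mu$. It follows that
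\[
  2\pi N\leq\sum_r2\pi\Bigl\lfloor\frac{\theta_r(1)}{2\pi}\Bigr\rfloor\leq\sum_r\bigl(\theta_r(1)-q(e^{i\theta_r(1)})\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bound}
Let $K$ be smooth and strictly convex, and contained in an open hemisphere if $\kappa=1$. For every admissible $q$,
\[
  \#\{n:\lambda_n(K)<\lambda\}\leq\frac{|K|}{4\pi}\lambda-\frac1{2\pi}\Tr q(U^{-1}).
\]
\end{lemma}

\begin{proof}
Choose positively oriented coordinates in which the metric is $\rho^2(dx^2+dy^2)$ and the curves $y=\mathrm{const}$ are geodesics (half-plane, Cartesian or Mercator coordinates). Then
\[
  K=\{y_0\leq y\leq y_1,\ a(y)\leq x\leq b(y)\}.
\]
In the coordinate frame put $\eta=\sqrt{\lambda/2}\,\rho\,e_1$. From $\varpi=\rho^{-1}(\rho_x\,dy-\rho_y\,dx)$ we get
\[
  \nabla_x(\rho e_1)=(\rho_x+i\rho_y)e_1-\tfrac i2a_1\rho^2e_2=i\nabla_y(\rho e_1).
\]
Together with~\eqref{eq:curvature} this gives
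\begin{equation}\label{eq:eta}
  \nabla_y\eta+i\nabla_x\eta=0,\qquad[\nabla_x,\nabla_y]=i\eta\eta^*.
\end{equation}

Trivialize $E$ by parallel transport, first up the left boundary curve and then along the lines $y=\mathrm{const}$. In this gauge $\nabla_x=\partial_x$ and $\nabla_y=\partial_y+i\int_a^x\eta\eta^*$. Set $V(y)g=\int_a^bg\eta\,dx$ and $X=VV^*$. Then $\int\Tr X\,dy=\lambda|K|/2$. Also $U=U(y_1)$, where $U'=-iXU$ and $U(y_0)=1$.

For smooth $u$ with compact support in the interior of $K$, define
\[
  f=\int_a^xu\eta\,dx',\qquad h=\nabla_yf+iu\eta,\qquad v=u_y+iu_x,\qquad g=v+i\ip\eta f .
\]
By~\eqref{eq:eta} we have $\nabla_y(u\eta)=v\eta-i\nabla_x(u\eta)$ and $\nabla_xh=g\eta$. Both $f$ and $h$ vanish near the left boundary curve. Thus $F(y)=f(b(y),y)$ satisfies $F'+iXF=Vg$, and it vanishes at $y_0$ and $y_1$.

Two integrations by parts give
\[
  \iint\im\ip{u\eta}{\nabla_yf}=\iint\Bigl(\im\bigl(v\ip f\eta\bigr)+|u|^2\|\eta\|^2\Bigr).
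\]
Now integrate $\partial_x\im\ip fh$ over $K$ and use $\ip f\eta=i\,\overline{(g-v)}$. The result is
\[
  \im\int\ip F{Vg}\,dy=\iint\Bigl(2|u|^2\|\eta\|^2+\im\bigl((v+g)\ip f\eta\bigr)\Bigr)
  =\iint\bigl(\lambda\rho^2|u|^2+|g|^2-|v|^2\bigr).
\]
Finally, $\iint|v|^2$ is the Dirichlet integral of $u$. By the variational principle the hypothesis of Lemma~\ref{lem:winding} holds for the family $U(y)^{-1}V(y)$, with $U(y)^{-1}F(y)$ in place of $F$ and $N=\#\{\lambda_n<\lambda\}$. For this family $W(y)=U(y)^{-1}$.
\end{proof}

\subsection{Unfolding}
Parametrize $\partial K$ by arclength, with geodesic curvature $\varphi'(s)$. In the tangent frame, parallel sections solve $f'=i(C_++\varphi'M)f$. Let $\widetilde U(s)$ be the propagator on all of $\cH$ of the equation
\begin{equation}\label{eq:unfolded}
  f'=i(C+\varphi'|M|)f .
\end{equation}
It is unitary and preserves rapid decay in $m$, because $C$ is a Jacobi matrix whose entries are $O(1+|m|)$. It commutes with $J$. On vectors that are odd under $J$, equation~\eqref{eq:unfolded} is the equation of parallel transport. Hence
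\begin{equation}\label{eq:odd}
  \text{the parallel transport of } f\in E_o \text{ is }\ \Pi_o(1-J)\widetilde U(s)f .
\end{equation}

\section{Proof of Theorems~\ref{thm:hyperbolic},~\ref{thm:euclid} and~\ref{thm:sphere}}\label{sec:main}

Let $\kappa\leq0$, let $K_n$ be competitive, and put $\lambda=\lambda_n(K_n)$. Lemma~\ref{lem:bound}, applied to slightly larger smooth bodies, shows that $\lambda\geq4\pi n/A$ for large $n$. Since $N(K_n,\lambda)\geq n$, the expansion~\eqref{eq:disc} gives
\[
  \cD(K_n,\lambda)\leq\frac{A\lambda}{4\pi}-n\leq\Bigl(\frac{\Per(B)}{4\pi}+o(1)\Bigr)\sqrt\lambda .
\]
By Theorem~\ref{thm:asymptotics}(ii) the diameters of the $K_n$ are bounded. After applying isometries, every subsequence therefore has a further subsequence converging to a convex body $K$ of area $A$. Theorem~\ref{thm:asymptotics}(i) yields $\Per^*(K)\leq\Per(B)$.

If $\kappa=-1$, or if $\kappa=0$ and Ivrii's conjecture holds, then $\Per^*(K)=\Per(K)$ by Theorem~\ref{thm:billiards}. So $K$ is a disc, by the equality case of the isoperimetric inequality.

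Theorem~\ref{thm:asymptotics}(i) now shows that
\[
  \frac{A\lambda}{4\pi}-n\geq\Bigl(\frac{\Per(B)}{4\pi}+o(1)\Bigr)\sqrt\lambda,
\]
that is, $\lambda_n(K_n)\geq\lambda_n(B)+o(\sqrt n)$. Applying this to almost minimizers gives the asymptotics of $\lambda_n^*$. For $\kappa=-1$ we have $\Per(B)^2=A(4\pi+A)$. This proves Theorems~\ref{thm:hyperbolic} and~\ref{thm:euclid}.

On the sphere, the eigenvalues of $\Lambda$ are $l(l+1)$ with multiplicity $\lfloor l/2\rfloor$. Thus $\lambda_n(\Lambda)=l(l+1)$ for $n=\lfloor l^2/4\rfloor$. The cap $B$ has perimeter $\sqrt3\pi$. Its rotation number is a non-constant analytic function of the angle of incidence, so $\Per^*(B)=\Per(B)$. Theorem~\ref{thm:asymptotics}(i) gives
\[
  N(K_l,l(l+1))\leq\tfrac14l^2-\tfrac14(\sqrt3-1)l+o(l),
\]
which is less than $n$ for large $l$. This proves Theorem~\ref{thm:sphere}.

\section{Proof of Theorem~\ref{thm:asymptotics}}\label{sec:asymptotics}

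Enclose $K_j$ in the interior of a smooth strictly convex body, changing the area by $O(1/\lambda_j)$ and the set by $o(1)$. This strictly lowers all eigenvalues. By Lemma~\ref{lem:bound} we may therefore assume that the $K_j$ are smooth and strictly convex, and it suffices to bound $\Tr q(U^{-1})/(2\pi k)$ from below. We often omit the index $j$.

\subsection{Convergent sequences}
Parametrize $\partial K_j$ and $\partial K$ counterclockwise and periodically by arclength, with periods $L_j\to L$. Choose starting points converging to a point of $\partial K$ that is not a corner. By convexity the tangents converge away from the corners, and the curvature measures $d\varphi_j$ converge weakly to $d\varphi$.

The classical system corresponding to~\eqref{eq:unfolded} is
\begin{equation}\label{eq:classical}
  dp=-\im z\,ds,\qquad dz=i\kappa p\,ds-i\eps z\,d\varphi,\qquad\eps=\sgn p .
\end{equation}
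We define its solutions geometrically. While $p>0$, the point $w=(p,z)$ represents a fixed geodesic in the moving frame of $\partial K$. While $p<0$, the same is true of $Jw:=(-p,\bar z)$. The function $p$ vanishes when the moving point reaches the place where the geodesic enters $K$. The geodesic is then reflected in the tangent, and so it is replaced by the preceding chord of its billiard trajectory.

Consider initial chords with $p>0$. For almost all of them the trajectory avoids the corners. By Poincar\'e recurrence, for almost all of them the reflection times do not accumulate. Fix such a chord, with solution $w(s)$ and sign $\eps(s)$. The zeros of $p$ are then simple.

We say that vectors $f_j$ of bounded norm \emph{concentrate} at $(p,z)$ if $(P-p)f_j$, $(Z-z)f_j$ and $(Z^*-\bar z)f_j$ tend to zero. Sequences concentrating at different points are asymptotically orthogonal.

\begin{lemma}\label{lem:egorov}
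If rapidly decaying vectors $\psi_j$ concentrate at $w(0)$, then $\widetilde U_j(nL_j)\psi_j$ concentrates at $w(nL)$ for each $n\geq1$.
\end{lemma}

\begin{proof}
Let $(p_j,z_j)$ solve the linear system obtained from~\eqref{eq:classical} by using $d\varphi_j$ and the fixed function $\eps(s)$, with initial value $w(0)$. This solution represents a geodesic reflected in the tangents of $\partial K_j$ at prescribed times. Hence $p_j\to p$ locally uniformly and $(p_j,z_j)(nL_j)\to w(nL)$.

With $f_j=\widetilde U_j(s)\psi_j$, put
\[
  \alpha_j=\|(P-p_j)f_j\|,\qquad\beta_j=\|(Z-z_j)f_j\|+\|(Z^*-\bar z_j)f_j\|.
\]
We have the exact relations
\[
  i[P,C]=-\im Z,\qquad i[Z,C]=i\kappa P,\qquad i[Z,|M|]=-i\sgn(M-\tfrac12)Z,
\]
and likewise $i[Z^*,|M|]=i\sgn(M+\frac12)Z^*$. By unitarity,
\begin{equation}\label{eq:gronwall}
  \alpha_j'\leq\beta_j,\qquad\beta_j'\lesssim\alpha_j+(\beta_j+\tau_j)\varphi_j',
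\end{equation}
where
\[
  \tau_j=\|\mathbf 1(\eps P\leq0)f_j\|\lesssim\min\Bigl\{1,\frac{\alpha_j}{(\eps p_j)_+}\Bigr\}.
\]
By Gronwall's inequality $\alpha_j$ and $\beta_j$ are locally bounded. For the same reason, their convergence to zero propagates along any compact interval on which $p\neq0$. It remains to cross a zero $s_*$ of $p$.

Suppose that $\alpha_j,\beta_j\to0$ for $s<s_*$, and let
\[
  \bar\beta=\limsup_{j\to\infty}\ \sup_{s\leq s_*+\delta}\beta_j(s).
\]
The first inequality in~\eqref{eq:gronwall} gives $\alpha_j(s)\leq(s-s_*)\bar\beta+o(1)$ on $[s_*,s_*+\delta]$. Since the zero is simple, $\tau_j\lesssim\bar\beta+o(1)$ on $[s_*+\delta',s_*+\delta]$ for each $\delta'>0$. The second inequality then gives
\[
  \bar\beta\lesssim\bigl(\delta+\varphi([s_*-\delta,s_*+\delta])\bigr)\bar\beta+\varphi([s_*-\delta',s_*+\delta']).
\]
The measure $d\varphi$ has no atom at $s_*$. Taking $\delta$ small and letting $\delta'\to0$, we obtain $\bar\beta=0$.
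\end{proof}

Fix a non-negative $\chi\in C_c^\infty(\R)$ with $\int\chi^2=1$. For $w=(p,z)$ and $\theta=\arg z$, let
\[
  \psi_w=k^{-1/4}\sum_m\chi\Bigl(\frac{m-kp}{\sqrt k}\Bigr)e^{-im\theta}e_m .
\]
These vectors concentrate at $w$, their norms tend to $1$, and $\frac k{2\pi}\iint\psi_w\psi_w^*\,dp\,d\theta\leq1$. On the sphere we exclude $|p|=1$.

Let $\mathcal C$ be a compact set of non-periodic chords with $p>0$. For large $k$ and $w\in\mathcal C$ we have $\psi_w\in E_o$, and~\eqref{eq:odd} gives
\[
  \ip{\psi_w}{U^n\psi_w}=\ip{\psi_w-J\psi_w}{\widetilde U(nL_j)\psi_w}.
\]
The point $w(nL)$ represents a strictly earlier chord of a non-periodic trajectory. It is therefore different from both $w$ and $Jw$. By Lemma~\ref{lem:egorov} the inner product tends to zero for almost every $w\in\mathcal C$ and all $n\geq1$. By conjugation the same holds for $n\leq-1$.

Approximating $q$ by trigonometric polynomials, we see that $\ip{\psi_w}{q(U^{-1})\psi_w}$ tends to the mean $\bar q$ of $q$. Since $q\geq0$,
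\[
  \liminf_{j\to\infty}\frac{\Tr q(U^{-1})}{2\pi k}\geq\frac{\bar q\,|\mathcal C|}{4\pi^2}.
\]
Letting $\bar q\uparrow\pi$ and $|\mathcal C|\uparrow\Per^*(K)$ proves part~(i).

\subsection{Degenerating sequences}
Let $\kappa\leq0$ and $D=\diam K_j\to\infty$, and suppose that $\cD\lesssim k$ along a subsequence. Then the smoothed bodies have $\gtrsim\lambda$ eigenvalues below $\lambda$. The admissible function $q(e^{i\theta})=1-\cos\theta$ gives
\begin{equation}\label{eq:HS}
  \|U-1\|_{\mathrm{HS}}^2\lesssim k .
\end{equation}
We shall find a thin and almost straight part of $K=K_j$ where this is impossible. The total curvature $2\pi-\kappa|K|$ of $\partial K$ is bounded.

\subsubsection*{The thick part is long}
Use Fermi coordinates $(y,t)$ about a diameter, so that $K\subset\{0\leq y\leq D\}$. Let $w(y)$ be the length of the section of $K$ over $y$, and let $T=\{y:w(y)\geq1/k\}$.

By the one-dimensional Poincar\'e inequality on the sections, an eigenfunction with eigenvalue at most $\lambda$ has at least half of its mass over $T$. The heat kernel bound gives $\sum_{\lambda_n\leq\lambda}|u_n|^2\lesssim\lambda$ pointwise. So the part of $K$ over $T$ has area $\gtrsim1$.

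If $\max w\to0$, it follows that $|T|\to\infty$. If instead $\max w\gtrsim1$, then $K$ contains a triangle with a longest section as its base and an end of the diameter as its vertex. Thus $w\gtrsim e^{-r}$ at distance $r\leq D/4$ on one side of that section. In both cases $|T|\to\infty$.

\subsubsection*{Wave packets}
Put $o$ at $(0,0)$ and let $g_y$ be the translation by $y$ along the diameter. In the model~\eqref{eq:model} define, for $\theta\in I=[\pi/6,\pi/3]$, the unit vectors
\[
  \psi_\theta(b)=\sqrt{2\pi}\,k^{1/4}\chi(\sqrt k(b-\theta)),\qquad\psi_{y,\theta}=\pi(g_y)\psi_\theta .
\]
The vector $\psi_{y,\theta}$ belongs to the geodesic $\ell_{y,\theta}$ that crosses the diameter at $y$ with angle $\theta$. More precisely, let $Y$ be a self-adjoint linear combination of $P,Z,Z^*$ with bounded coefficients, and let $Y_0$ be its classical value at $(0,e^{i\theta})$. The formulas for $M$ and $S$ show that
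\begin{equation}\label{eq:moments}
  \|(Y-Y_0)^r\psi_\theta\|\lesssim k^{-r/2},\qquad r=1,2,3.
\end{equation}

The product $\ip{\psi_\theta}{\psi_{y,\theta'}}$ vanishes unless $\theta'$ lies in an interval of length $O(k^{-1/2})$ determined by $\theta$ and $y$. For $\kappa=-1$ it also vanishes unless $|y|\lesssim1$. Integration by parts shows that it is $O((1+\sqrt k|y|)^{-2})$. Schur's test therefore gives $k\iint\psi_{y,\theta}\psi_{y,\theta}^*\,d\theta\,dy\lesssim1$. Base the holonomy at the left end of the diameter, and let $\Pi$ be the projection there. Then~\eqref{eq:HS} implies
\begin{equation}\label{eq:total}
  \int_\R\int_I\|(U-1)\Pi\psi_{y,\theta}\|^2\,d\theta\,dy\lesssim1 .
\end{equation}

\subsubsection*{Choice of a section}
Let $\delta=|T|^{-1/3}$. Call a point of $\partial K$ \emph{flat} if every arc of length $2r$ centred there has total curvature at most $\delta r$. By the weak type maximal inequality, the points that are not flat have total length $O(1/\delta)$. There is a $y\in T\cap[2,D-2]$ with the following properties.
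\begin{enumerate}[label=(\alph*)]
\item The inner integral in~\eqref{eq:total} is at most $\delta$.
\item The part of $K$ over $[y-2,y+2]$ has area at most $\delta$.
\item Both boundary points over $y$ are flat.
\item For all $\theta\in I$ outside a set of measure $\delta$, the chord $\ell_{y,\theta}$ and the chord preceding it enter $K$ at flat points.
\end{enumerate}
Indeed, each of (a)--(c) excludes a set of $y$ of measure $O(\delta^{-1})$. The billiard map preserves the measure $\sin\theta\,dy\,d\theta$ on geodesics, so (d) excludes a set of measure $O(\delta^{-2})$.

Move $o$ to $(y,0)$, and write $\ell_\theta$, $\psi_\theta$ and $w$ for $\ell_{y,\theta}$, $\psi_{y,\theta}$ and $w(y)$. By (b) and convexity, the two arcs of $\partial K$ over $[y-1,y+1]$ converge in $C^1$ to a segment of the diameter. We call them the near arcs. The remaining far arcs lie at distance at least $1$ from $o$, in cones of angle $o(1)$ about the diameter.

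\subsubsection*{The holonomy is a double reflection}
Let $x_1$ and $x_2$ be flat points on the lower and the upper near arc, and let $r_1,r_2$ be the reflections in the tangents there. Suppose that $\ell_\theta$ passes within $O(k^{-1/2})$ of $x_1$, and that $r_1\ell_\theta$ passes within $O(k^{-1/2})$ of $x_2$. We claim that, uniformly in $\theta$,
\begin{equation}\label{eq:double}
  \Pi\psi_\theta=\psi_\theta+o(1),\qquad U\Pi\psi_\theta=\pi(r_2r_1)\psi_\theta+o(1).
\end{equation}

Consider first the far arcs. Parallel transport is generated on $\cH$ by $[\Pi_x',\Pi_x]$, as in~\cite{Kato}. So it moves a fixed vector $\psi$ by at most
\[
  k\int\sum_{m=0,1}|\ip{\pi(g(s))e_m}{\psi}|\,ds,
\]
where $g(s)$ is the tangent frame. Suppose that $go$ is at distance $d\geq1/2$ from $o$, within an angle $\pi/12$ of the diameter. Then the phase of $\Phi_{go}$ has no critical point near $I$, and repeated integration by parts gives $\ip{\pi(g)e_m}{\psi_\theta}=O(k^{-2}d^{-2})$ for $|m|\leq1$.

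The curve $\partial K$ is a union of boundedly many arcs of total curvature at most $1$. On such an arc, distance and arclength are comparable, because $\kappa\leq0$. Hence $\int d^{-2}\,ds\lesssim1$ over the far arcs, and they move $\psi_\theta$ by $o(1)$. Since $r_1$ and $r_2$ tend to the reflection in the diameter, the same holds for $\pi(r_1)\psi_\theta$ and $\pi(r_2r_1)\psi_\theta$.

Now consider the lower near arc, which passes through $x_1$ at time $s_1$. Put
\[
  f(s)=\begin{cases}\pi(g(s))^{-1}\psi_\theta,&s\leq s_1,\\ J\pi(g(s))^{-1}\pi(r_1)\psi_\theta,&s\geq s_1.\end{cases}
\]
This function is continuous and solves $f'=i(C+\eps\varphi'M)f$ with $\eps=\sgn(s_1-s)$. The classical value of $\eps P$ in the state $f(s)$ is at least $c|s-s_1|-O(k^{-1/2})$. By~\eqref{eq:moments} and Duhamel's formula, $f$ differs from the solution of~\eqref{eq:unfolded} with the same initial value by at most
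\[
  2\int\|(\eps M)_-f\|\,d\varphi\lesssim\int\frac{\sqrt k\,d\varphi(s)}{(1+\sqrt k|s-s_1|)^2}\lesssim\delta .
\]
The last step uses that $x_1$ is flat.

Again by~\eqref{eq:moments}, $f$ lies in $E_o$ up to $o(1)$ at the left end of the arc, and $Jf$ does so at the right end. By~\eqref{eq:odd}, the arc transports $\psi_\theta$ to $-\pi(r_1)\psi_\theta$, up to $o(1)$. In the same way the upper arc transports $\pi(r_1)\psi_\theta$ to $-\pi(r_2r_1)\psi_\theta$. This proves~\eqref{eq:double}.

\subsubsection*{Conclusion}
By (a), (d) and~\eqref{eq:double}, there is a $\theta$ with $\pi(r_2r_1)\psi_\theta=\psi_\theta+o(1)$, where $x_1,x_2$ are the exact reflection points. By~\eqref{eq:moments}, the geodesic $r_2r_1\ell_\theta$ must then pass within $O(k^{-1/2})$ of $o$. Its distance from $o$ is $(2\cos\theta+o(1))w$. Hence $w\lesssim k^{-1/2}$.

In view of (c), we may now apply~\eqref{eq:double} for \emph{all} $\theta\in I$, with $x_1,x_2$ the two boundary points over $y$. Then $g=r_2r_1$ does not depend on $\theta$, and (a) gives
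\[
  \int_I\|\pi(g)\psi_\theta-\psi_\theta\|^2\,d\theta\to0 .
\]
Since $\psi_\theta\geq0$, formula~\eqref{eq:model} shows that $\Phi_{go}/|\Phi_{go}|\to1$ in measure on $I$.

However, $go$ lies at distance $(2+o(1))w$ from $o$, in a direction asymptotically perpendicular to the diameter. The phase of $\Phi_{go}$ therefore has derivative $-(2+o(1))kw\cos b$ on $I$, where $kw\geq1$. Such a phase cannot tend to zero modulo $2\pi$ in measure. This contradiction proves part~(ii).

\section{Proof of Theorem~\ref{thm:billiards}}\label{sec:billiards}

In the first two subsections all derivatives are approximate derivatives. We call a measurable function \emph{differentiable} if it is approximately differentiable almost everywhere on its domain. Equivalently, it agrees with $C^1$ functions, or with Lipschitz functions, outside sets of arbitrarily small measure~\cite[3.1.8, 3.1.16]{Federer}.

\subsection{A regularity lemma}

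\begin{lemma}\label{lem:regularity}
Let $X_1,\ldots,X_r$ be differentiable functions on $\cA\subset\R^2$ whose differentials are non-zero and pairwise independent. Let $h\colon\cA\to\R^N$ be differentiable, let $f_1,\ldots,f_r$ be measurable, and let $F$ be smooth. Suppose that on $\cA$
\[
  F(h,f_1(X_1),\ldots,f_r(X_r))=0\quad\text{and}\quad\partial F/\partial f_l\neq0\ \text{ for all }l.
\]
Then each $f_l$ has a derivative at $X_l(\omega)$ for almost every $\omega\in\cA$.
\end{lemma}

\begin{proof}
By exhaustion it suffices to shrink $\cA$, keeping its measure positive, so that each $f_l$ is Lipschitz on $X_l(\cA)$. We may assume that $\cA$ is compact and lies in a small ball. We may also assume that on this ball $h$ and the $X_l$ are $C^1$, with the $dX_l$ pairwise independent.

For each $l$ use coordinates $(t,y)$ with $t=X_l$, and let $\cA_l(t)$ be the section of $\cA$. By Lusin's theorem there are compact sets $E_l$ on which $f_l$ and $t\mapsto\mathbf 1_{\cA_l(t)}\in L^1$ are continuous. Replace $\cA$ by $\cA\cap\bigcap_lX_l^{-1}(E_l)$. The continuity persists, because for $i\neq l$ the maps $X_i(t,\cdot)$ are $C^1$ diffeomorphisms that depend continuously on $t$.

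Next delete from $E_l$ the points $t$ with $|\cA_l(t)|<c$, update $\cA$, and repeat this cyclically in $l$ infinitely often. The total loss of measure is $O(c)$. For small $c$ we are left with non-empty compact sets such that $|\cA_l(t)|\geq c$ for all $l$ and all $t\in E_l$. The sections are still continuous, for the same reason as before.

Define
\[
  R(\rho)=\max_l\max_{t,t'\in E_l}\frac{|f_l(t')-f_l(t)|}{\max\{|t'-t|,\rho\}},
\]
and suppose that $R(\rho)\to\infty$ as $\rho\to0$. Increase $\rho$, if necessary, to the distance between the maximizing points. In this way we find a sequence $\rho\to0$ along which the maximum is attained for a fixed $l$ and for points $t_\rho,t_\rho'\to t_*$ with $|t_\rho'-t_\rho|\leq\rho$. We may assume that $(t_\rho'-t_\rho)/\rho$ converges. Let
\[
  Q_i(t,v)=\frac{f_i(t+\rho v)-f_i(t)}{\rho R(\rho)}\,\mathbf 1_{E_i}(t)\,\mathbf 1_{E_i}(t+\rho v),\qquad\text{so that } |Q_i|\leq\max\{1,|v|\}.
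\]

We claim that $Q_i\to0$ weakly on bounded sets. Fix $v\neq0$ and an interval $I$. Telescope $f_i$ over those points of an arithmetic progression of step $\rho|v|$ in $I$ that belong to $E_i$. Bound the increments over longer steps by the definition of $R$, and average over the progressions. This gives
\[
  \Bigl|\int_IQ_i(t,v)\,dt\Bigr|\leq2\max\{1,|v|\}\,|I\setminus E_i|+o(1).
\]
A weak limit of $Q_i(\cdot,v)$ vanishes off $E_i$, and by this inequality it vanishes at almost every density point of $E_i$. The claim follows.

Subtract the equation at $\omega=(t_\rho,y)$ from the equation at $\omega'=(t_\rho',y+\rho v)$, where both points lie in $\cA$ and $|v|\leq1$. After division by $\rho R(\rho)$ we obtain, uniformly,
\[
  \pm1=\sum_{i\neq l}c_i(\omega)\,Q_i\Bigl(X_i(\omega),\frac{X_i(\omega')-X_i(\omega)}\rho\Bigr)+o(1),
\]
with continuous coefficients $c_i$. Integrate over the admissible pairs $(y,v)$. Their indicator function converges in $L^1$ to that of $\cA_l(t_*)\times[-1,1]$.

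The arguments of $Q_i$ define a triangular change of variables. It converges uniformly, and so does its non-vanishing Jacobian $\partial_yX_i(\omega)\partial_yX_i(\omega')$. By the claim, the integral of the right-hand side tends to zero. This contradicts $|\cA_l(t_*)|\geq c$.
\end{proof}

\subsection{Reduction to analytic mirrors}
Let $\kappa\leq0$. Use coordinates $(X,Y)$ in which geodesics are straight lines. For $\kappa=-1$ this is the Klein model.

\begin{lemma}\label{lem:analytic}
Suppose that $\Per^*(K)<\Per(K)$. Then there are a periodic trajectory in $K$, with reflection points $x_1,\ldots,x_n$, and real-analytic germs of curves $\gamma_j$, tangent to $\partial K$ at $x_j$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $\gamma_j$ is the graph of a solution of an algebraic differential equation.
\item $\gamma_i=\gamma_j$ whenever $x_i=x_j$.
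\item The composition of the reflections in $\gamma_1,\ldots,\gamma_n$ is the identity on all nearby lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA$ be a set of positive measure of lines $\omega=\ell_0$ that start trajectories of a common period $n$. The $j$-th reflection, which we call mirror $j$, takes place at
\[
  x_j=(X_j,f_j(X_j))\in\ell_{j-1}\cap\ell_j,
\]
where $f_j$ describes the upper or the lower part of $\partial K$. We may assume that no line or tangent is vertical and that no reflection is perpendicular. The line $\ell_j$ is a rational function over $\Q$ of $\ell_{j-1},X_j,f_j,f_j'$. By convexity $f_j''$ exists almost everywhere. The maps $\omega\mapsto\ell_j$ preserve measure and $X_j$ is a submersion of $\ell_{j-1}$, so the chain rule holds almost everywhere.

Only countably many functions will occur. Hence almost every $\omega$ has the following property. A polynomial relation over $\Q$ between these functions that holds at $\omega$ also holds on a set of density one at $\omega$, and can thus be differentiated. All algebraic statements below refer to values at such points. We shrink $\cA$ freely, so that each alternative is decided in the same way throughout $\cA$.

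Call mirror $j$ \emph{tame} if $f_j$ has derivatives of all orders at $X_j$, and if these together with $X_j$ generate a field of finite transcendence degree. Differentiating a minimal relation shows that this field is then finitely generated. It also shows that the Taylor series of $f_j$ converges to a solution of that relation. Let $\gamma_j$ be the graph of the Taylor series if mirror $j$ is tame, and the tangent line at $x_j$ otherwise. Then (i) and (ii) hold.

Call a stretch of consecutive mirrors $i+1,\ldots,j$ a \emph{link} if the following two conditions hold.
\begin{itemize}
\item The map $\ell_i\mapsto\ell_j$ has derivatives of all orders, and they equal those of the composition of the reflections in $\gamma_{i+1},\ldots,\gamma_j$.
\item These derivatives, together with $\ell_i$ and $\ell_j$, lie in a finitely generated field.
\end{itemize}
Empty stretches, tame mirrors and concatenations of links are links. If the whole cycle is a link, then (iii) follows, since $\ell_n=\ell_0$ on $\cA$.

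Divide the cycle into links and as few \emph{remaining} mirrors as possible. The remaining mirrors are not tame. We assume that there is at least one and derive a contradiction. There cannot be exactly one. Its reflection point would be the intersection of the two end lines of a link, and this would make it tame.

Call mirrors $i$ and $j$ \emph{conjugate} if $dX_i\wedge dX_j=0$. Mirrors $i$ and $i+n$ are conjugate. Choose two conjugate remaining mirrors with as few remaining mirrors between them as possible. Relabel these two as $0$ and $r$, and the remaining mirrors between them as $1,\ldots,r-1$. Then $dX_0,\ldots,dX_{r-1}$ are pairwise independent.

\smallskip
\emph{Step 1: the functions $f_1,\ldots,f_{r-1}$ have derivatives of all orders.}
Let $Y=mX+c$ be the line leaving $x_0$, and let $\partial=\partial_m-X_0\partial_c$ be the derivative along the pencil through $x_0$. Then $\partial X_0=\partial X_r=0$. The second equation says that the differential of the map on lines takes rotation about $x_0$ to rotation about $x_r$. Write this condition as $F=0$. The function $F$ is rational in $X_0$, $X_r$, the data of the intermediate links, and $X_l,f_l,f_l',f_l''$ for $0<l<r$.

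A change of $f_l''$ adds to the variation of the line leaving $x_l$ a rotation about $x_l$, proportional to $\partial X_l$. Mirror $l$ is conjugate neither to $0$ nor to $r$. Therefore $c_l=\partial F/\partial f_l''\neq0$, and Lemma~\ref{lem:regularity} shows that the $f_l''$ are differentiable. Inductively,
\[
  0=\partial^qF=\sum_{0<l<r}c_l(\partial X_l)^qf_l^{(q+2)}+\text{differentiable terms},
\]
and the lemma applies again. No derivative of $X_0$ or $X_r$ occurs in these equations.

\smallskip
Let $\mathcal J$ be the field generated by the data of the intermediate links, by the $X_l$, and by all derivatives of the $f_l$, for $0<l<r$. It is closed under differentiation. For a variable $\tau$, let $\xi(\tau)\in\mathcal J(\tau)$ be the value of $X_r$ that solves $F=0$ when $X_0=\tau$. There are two possibilities.
\begin{enumerate}[label=(\alph*)]
\item $X_0$ is algebraic over $\mathcal J$. Then $x_0$ and $x_r$ have derivatives of all orders, and these lie in $\mathcal J(X_0)$.
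\item $X_0$ is transcendental over $\mathcal J$. Then $\partial X_r=0$ implies that
\begin{equation}\label{eq:pencils}
  (\partial_m-\tau\partial_c)\,\xi(\tau)=0\quad\text{identically in }\tau.
\end{equation}
\end{enumerate}

\smallskip
\emph{Step 2: $r=1$.}
In case (b) we replace $X_0$ and $X_r$, for this step only, by a generic rational constant $\tau$ and by $\xi(\tau)$. This preserves the equations of Step 1 and the non-vanishing of their coefficients. So in both cases $X_0$ and $X_r$ have derivatives of all orders.

For $q\geq r$ and $0\leq b\leq r-2$, the equation $\partial_c^b\partial^{q-b}F=0$ expresses
\[
  \sum_{0<l<r}c_l(\partial_cX_l)^b(\partial X_l)^{q-b}f_l^{(q+2)}
\]
rationally through lower derivatives of the $f_l$, the data of the links, and derivatives of $X_0$ and $X_r$ of order at most $r-2$. The ratios $\partial_cX_l/\partial X_l$ are distinct, so this Vandermonde system can be solved for the $f_l^{(q+2)}$. Hence the mirrors $1,\ldots,r-1$ are tame. Since they are remaining mirrors, $r=1$.

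\smallskip
\emph{Step 3: the link between the mirrors $0$ and $1$ is an isometry.}
Now $\mathcal J$ is finitely generated. In case (a) mirror $0$ would be tame, so~\eqref{eq:pencils} holds. The analytic map on lines defined by the link thus takes every pencil into a pencil. It is therefore induced by a projective transformation $g$.

This map also preserves the invariant measure on lines. The density of that measure is the power $-3/2$ of the dual quadratic form of the geometry. So $g$ preserves this form and is an isometry. The normalized entries of $g$ are rational in the data of the link, and their derivatives vanish.

We have $x_1=gx_0$. Differentiating, we see that $g$ maps the tangent at $x_0$ to the tangent at $x_1$. The reflections at the mirrors $0$ and $1$ therefore cancel, and the stretch that includes both of them acts as $\ell\mapsto g\ell$. The same is true for the analytic germs, because $\gamma_0$ and $\gamma_1=g\gamma_0$ are straight lines. So this longer stretch is a link. This contradicts the minimality of the number of remaining mirrors.
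\end{proof}

Part~(ii) of Theorem~\ref{thm:billiards} follows at once. Take a bounded smooth domain that contains the open chords of the trajectory and whose boundary coincides with $\gamma_j$ near each $x_j$.

\subsection{Isotropic lines}
Let $\kappa=-1$, and suppose that germs as in Lemma~\ref{lem:analytic} exist. We work in the complex projective plane. Let $(\cdot,\cdot)$ be the Lorentz form and let $Q=\{(x,x)=0\}$ be the absolute conic. A line is \emph{isotropic} if it is tangent to $Q$.

By Fermat's principle all trajectories of the analytic periodic family have the same length $L>0$. Let $g_j$ be the reflection in the tangent at $x_j$, and put $g=g_n\cdots g_1$. Unfolding the trajectory shows that $g$ preserves $\ell_0$ and translates it by $L$. Thus, throughout the family,
\begin{equation}\label{eq:length}
  x_1,\,gx_1\in\ell_0,\qquad(x_1,gx_1)^2=\cosh^2L\;(x_1,x_1)(gx_1,gx_1).
\end{equation}
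On an isotropic line the Lorentz form has rank one. Hence~\eqref{eq:length} cannot hold if $\ell_0$ is isotropic and $x_1\notin Q$. We shall see that it nevertheless does.

Let $\gamma_j$ be the graph of $f$. The functions $X,f,f',\ldots$ generate a finitely generated field over $\C$. Choose a smooth affine variety $V_j$ with this function field. By shrinking $V_j$ we can arrange the following.
\begin{itemize}
\item $d/dX$ is a regular vector field on $V_j$.
\item For each $v\in V_j$, the point $x(v)=(X,f)$ is defined and does not lie on $Q$.
\item The line $T(v)$ through $x(v)$ with slope $f'$ is defined and is not isotropic.
\end{itemize}
The reflection $g(v)$ in $T(v)$ is then regular in $v$, and it preserves the set of isotropic lines. After moving the base trajectory slightly, we may regard $\gamma_j$ as an integral curve in $V_j$.

For $0\leq m\leq n$, let $\mathcal Z_m$ be the variety of tuples $(\ell_0,v_1,\ldots,v_m)$ such that, with $\ell_j=g(v_j)\ell_{j-1}$,
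\[
  x(v_j)\in\ell_{j-1}\quad\text{and}\quad\ell_{j-1}\neq T(v_j)\qquad\text{for } 1\leq j\leq m.
\]
Let $\ell_0$ vary while each $v_j$ moves along its integral curve. By transversality this defines a regular algebraic foliation of $\mathcal Z_m$. Its leaves have dimension two, and each $\ell_j$ is a local coordinate on them.

The periodic family gives a germ of a leaf. Let $\mathcal X_m$ be its Zariski closure in $\mathcal Z_m$. This variety is irreducible. It is a union of leaves, because its ideal is stable under differentiation along the foliation. The projection $\mathcal X_m\to\mathcal X_{m-1}$ is dominant, so its image is dense in the classical topology.

\begin{lemma}\label{lem:sliding}
Each $\mathcal X_m$ contains a point at which $\ell_0,\ldots,\ell_m$ are isotropic.
\end{lemma}

\begin{proof}
The case $m=0$ is clear, since $\mathcal X_0$ is the whole dual plane. Let $\zeta\in\mathcal X_{m-1}$ be such a point, and let $\ell$ be its last line. Choose $(\zeta_i,v_i)\in\mathcal X_m$ with $\zeta_i\to\zeta$. The last line of $\zeta_i$ contains $x(v_i)$ and tends to $\ell$. So we may assume that $x(v_i)$ converges to a point of $\ell$.

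Now $\ell$ is one of the two tangents to $Q$ from this limit point, and the pair of tangents depends continuously on the point. Hence there are isotropic lines $\ell^i$ through $x(v_i)$ with $\ell^i\to\ell$.

There is a fixed small ball about $\ell$, in an affine chart of the dual plane, over which the leaf through $\zeta_i$ is a graph $\ell'\mapsto\zeta_i(\ell')$ for all large $i$. The lines $\ell'\neq T(v_i)$ in this ball that pass through $x(v_i)$ form a disc with at most one puncture. On this disc, $\ell'\mapsto(\zeta_i(\ell'),v_i)$ is a holomorphic map into $\mathcal Z_m$.

Near the last line of $\zeta_i$ this map takes values in the leaf through $(\zeta_i,v_i)$. By the identity theorem its entire image lies in $\mathcal X_m$. The line $\ell^i$ belongs to the disc, because $T(v_i)$ is not isotropic. The value of the map at $\ell^i$ is the required point.
\end{proof}

The relations~\eqref{eq:length} are algebraic, so they hold on all of $\mathcal X_n$. At the point given by Lemma~\ref{lem:sliding} they force $\cosh^2L=1$. This contradiction proves part~(i) and completes the proof of Theorem~\ref{thm:billiards}.

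\begin{remark}
Lemma~\ref{lem:sliding} is the only step in the proof of Theorem~\ref{thm:hyperbolic} that has no Euclidean counterpart. For $\kappa=0$ the isotropic lines form the two pencils through the circular points at infinity. If $x(v_i)$ tends to a circular point, there need not be an isotropic line through $x(v_i)$ close to $\ell$. This already happens for two consecutive reflections in the same circle.
\end{remark}

\end{document}
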